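# A converse to Leopoldt's theorem, and Galois scaffolds for all p-groups in characteristic 0

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a $p$-adic field $K$. We show that a Galois tower over $K$ of finite tame degree, whose rings of integers are free over their associated orders, is abelian up to finite error. Over $\mathbb Q_p$, the Galois group of a finite extension with this freeness property has a cyclic normal subgroup of index bounded in terms of $p$ and the tame degree. In the other direction, every finite $p$-group occurs, with a Galois scaffold and a Hopf associated order, over every sufficiently ramified $p$-adic field. For groups of order $p^n$, the ramification index needed for a scaffold is $p^{\Theta(n^2)}$ in the worst case.

## 1. Introduction

Let $K/\mathbb Q_p$ be finite, with uniformizer $\pi$ and absolute ramification index $e_K$. Let $L/K$ be a finite Galois extension with group $G$. The associated order of a nonzero fractional ideal $I$ of $L$ is
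$$A(I)=\{\xi\in K[G]:\xi I\subset I\}.$$
The classical problem is to decide when $\mathcal O_L$ is free over $A(\mathcal O_L)$.

We call $L/K$ **Leopoldt** if *some* $I$ is free over $A(I)$. This property passes to Galois subextensions (Lemma 2.1). An infinite Galois extension is called Leopoldt if all its finite Galois subextensions are. The **tame degree** of a Galois extension is $[G:P]$, where $P$ is the wild inertia group.

### Previous results

The ring $\mathcal O_L$ is free over its associated order in the following cases:

- $L/K$ is tame (Noether) or weakly ramified (Johnston [J]);
- $L/\mathbb Q_p$ is abelian (Leopoldt [Leo], Lettl [Let]).

Degree $p$ is completely understood [BBF, GM]. Particular nonabelian groups are treated in [Be, Fe].

Necessary conditions for freeness in abelian extensions are due to Burns [Bu1, Bu2], Byott [By1] and Bondarko [Bo1, Bo3]. Under restrictions on the different and the associated order, Bondarko [Bo2] and Bondarko–Dievskii [BD] relate freeness in totally ramified $p$-extensions to semistability and to Hopf orders.

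The main source of further examples is the theory of Galois scaffolds [BCE]. Over any *fixed* local field of characteristic $p$, Elder and Keating [EK] realize *every* $p$-group by a totally ramified extension with a scaffold and a free ring of integers. In characteristic 0, scaffolds have been constructed for elementary abelian groups [BE], for $C_{p^2}$ [KS1], and for extraspecial groups with $p$ odd [KS2]. Having a scaffold is equivalent to being semistable [Ke], and abelian semistable extensions are described by formal groups [Bo2].

To my knowledge, no general restriction on the Galois groups of Leopoldt extensions of a given $p$-adic field was known, and neither was a construction for arbitrary $p$-groups in characteristic 0.

### New results

**Theorem A.** *For every $K$ and $t\ge1$ there is a constant $c(K,t)$ with the following property. If $L/K$ is a finite Leopoldt extension of tame degree at most $t$, then $\operatorname{Gal}(L/K)$ has a normal $p$-subgroup of index at most $c(K,t)$, all of whose subgroups can be generated by $[K:\mathbb Q_p]$ elements. For $K=\mathbb Q_p$ this subgroup is cyclic.*

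**Theorem B.** *Let $L_\infty/K$ be a Leopoldt extension with group $G$.*

1. *If $G$ is a $p$-adic Lie group, then its inertia subgroup has an open abelian subgroup.*
2. *If the tame degree is finite, then $G$ has an open subgroup isomorphic to $\mathbb Z_p^g$ with $g\le[K:\mathbb Q_p]$. Moreover, $L_\infty$ is a finite extension of an abelian extension of a field $K'$, where $K'/K$ is cyclic of degree dividing the number of roots of unity in $K$.*

There is no hypothesis on $p$, the different, the ramification breaks or the associated order. Here are two consequences.

- The theorem of Elder and Keating fails over every $p$-adic field, even for two-generator groups. Indeed, $C_p\wr C_{p^k}$ has an elementary abelian subgroup of rank $p^k$, so for large $k$ it is not the group of a totally ramified Leopoldt extension of $K$.
- Consider a $p$-adic Galois representation whose inertia image has nonabelian Lie algebra. In every sufficiently large finite Galois layer of the field it cuts out, no ideal is free over its associated order. An example is $K(\mu_{p^n},a^{1/p^n})/K$ for $n\gg0$, where $a\in K^\times$ is not a root of unity.

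The bound on the tame degree in Theorem A cannot be dropped, because weakly ramified extensions of $K$ have wild inertia groups of unbounded rank. The constant $c(K,t)$ comes from a compactness argument and is not explicit. We do not claim that all the towers allowed by Theorem B are Leopoldt.

When the base field may vary, every $p$-group occurs.

**Theorem C.** *Let $G$ be a group of order $N=p^n>1$, and let $m\ge1$ be prime to $p$. Suppose that*
$$e_K\ge 3^n p^{n(n+1)/2}\lceil m/N\rceil .$$
*Then $K$ has a totally ramified $G$-extension $L$ with a Galois scaffold of precision $m$, all of whose lower breaks are $\equiv-m \pmod N$. For $m=1$, the order $A(\mathcal O_L)$ is a Hopf order and $\mathcal O_L$ is free over it.*

**Theorem D.** *For each $p$ there are groups $G$ of order $p^n$, with $n\to\infty$, such that every $G$-extension $L/K$ with a Galois scaffold has $\log_p e_K\ge(\tfrac1{16}-o(1))n^2$.*

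Theorem B is proved in two steps. Section 3 shows that a Leopoldt tower of finite tame degree is $p$-adic analytic. Section 4 shows that in an analytic Leopoldt tower the kernel of the Sen operator is defined over $K$ in every representation. Section 5 deduces Theorems A and B. Sections 6 and 7 prove Theorems C and D.

## 2. Preliminaries

Normalize $v$ on $\overline K$ by $v(\pi)=1$, and write $v_L$ for the normalized valuation of $L$. We regard $\xi=\sum\xi(g)g\in K[G]$ as a function on $G$, and put $\xi|_S=\sum_{g\in S}\xi(g)g$ for $S\subset G$. For a subgroup $H$ put $\Sigma_H=\sum_{h\in H}h$. If $H'\subset H$ and $\xi$ is left $H'$-invariant, put $\Sigma_{H/H'}\xi=\sum_{h\in H/H'}h\xi$.

The ideal $I$ is free over $A(I)$ exactly when $I=A(I)\rho$ for some $\rho$. Such a $\rho$ generates a normal basis. The following lemma is standard.

**Lemma 2.1.** *If $L/K$ is Leopoldt and $H\trianglelefteq G$, then $L^H/K$ is Leopoldt.*

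*Proof.* Let $I=A(I)\rho$. Since $\Sigma_H$ is central, the fractional ideal $J=\Sigma_HI$ of $L^H$ equals $A(I)\Sigma_H\rho$. The image of $A(I)$ in $K[G/H]$ therefore lies in $A(J)$, and $J=A(J)\Sigma_H\rho$. ∎

If $(y_j)$ and $(y_j^\vee)$ are trace-dual bases of a finite Galois extension, then for $\sigma,\tau$ in its Galois group,
$$\sum_j\sigma(y_j)\tau(y_j^\vee)=\begin{cases}1&\sigma=\tau,\\0&\sigma\ne\tau.\end{cases}\tag{1}$$
The use of this duality and of coefficientwise operations on associated orders goes back to Bondarko [Bo1].

**Lemma 2.2.** *Let $A=A(I)$, let $C\le G$, put $M=L^C$, and let $\xi\in A\cap K[C]$.*

*(a) The coefficient $\xi(1)$ lies in the inverse different $\mathfrak D_{L/M}^{-1}$.*

*(b) If $C'\trianglelefteq C$ has index at most $a$, then $p^a\,\xi|_{\tau C'}\in A$ for all $\tau\in C$.*

*Proof.* (a) Take an $\mathcal O_M$-basis $(y_j)$ of $I$. Then $y_j^\vee\in I^{-1}\mathfrak D_{L/M}^{-1}$, and (1) gives $\xi(1)=\sum_j(\xi y_j)y_j^\vee$.

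(b) Put $M'=L^{C'}$ and take an $\mathcal O_M$-basis $(y_j)$ of $\mathcal O_{M'}$. By (1), the element $\xi|_{\tau C'}$ acts on $L$ as $x\mapsto\sum_j\tau(y_j)\,\xi(y_j^\vee x)$. The different $\mathfrak D_{M'/M}$ divides $p[M':M]$ by [Ser, III §6], so it divides $p^a$. Hence each $p^ay_j^\vee$ is integral. ∎

For finite extensions $M'/M/K$ define
$$\delta(M'/M)=v(\mathfrak D_{M'/M})-\frac1{e(M/K)}+\frac1{e(M'/K)} .$$
This is nonnegative and additive in towers. We use three standard facts, which follow from [Ser, III–IV].

- **(D1)** We have $v(\operatorname{Tr}_{M'/M}x)\ge v(x)+\delta(M'/M)$ for all $x$. There is $y\in M'$ with trace $1$ and $v(y)=-\delta(M'/M)$.
- **(D2)** For $\sigma\in P$ let $i(\sigma)=v_L(\sigma\pi_L/\pi_L-1)$. For $H\le G$,
$$\delta_H:=\delta(L/L^H)=\frac1{e(L/K)}\sum_{1\ne\sigma\in H\cap P}i(\sigma).$$
- **(D3)** If $M'/M$ is a totally ramified elementary abelian $p$-extension, then $\delta(M'/M)\le2e_K$.

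For (D3), note that $e(M/K)\,\delta(M'/M)$ is at most the largest upper break. That break is the break of a subextension of degree $p$, so it is at most $pe_M/(p-1)$.

## 3. Leopoldt towers of finite tame degree are analytic

For a finite $p$-group $Q$, let $\mathfrak a_Q$ be the augmentation ideal of $\mathbb F_p[Q]$. The Loewy length $\ell_Q(W)$ of an $\mathbb F_p[Q]$-module $W$ is the least $\ell$ with $\mathfrak a_Q^\ell W=0$. Groups act on their normal sections by conjugation, and $\Phi$ denotes the Frattini subgroup.

An associated order is stable under both left and right multiplication by $G$. We first use this to shrink the supports of its elements. Lemma 3.1 and Proposition 3.2 hold for any $A=A(I)$, with no freeness assumption.

**Lemma 3.1.** *Let $C\le G$, and let $C'\trianglelefteq C$ have index at most $a$. Let $E\subset C'$ be an elementary abelian $p$-subgroup that is normal in $C$. Suppose that*
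$$U_1'\subset U_1\subset U_2'\subset U_2\subset\dots\subset U'_{a^2}\subset U_{a^2}\subset E$$
*are normal subgroups of $C$, and that $C$ acts on each $U_i/U_i'$ with kernel $C'$. If $\xi\in A\cap K[C]$ is $U_1'$-invariant, then $(\Sigma_{U_{a^2}/U_1'}\xi)|_{C'}\in A$.*

*Proof.* For $\eta\in K[C]$ and $\tau\in C/C'$, write $\eta_\tau=\eta|_\tau$. Let $B(\eta)$ be the $\mathbb Z[E]$-bimodule generated by $\eta$, and put $B^+(\eta)=\sum_\tau B(\eta_\tau)$. Write $\zeta\prec\eta$ if $\zeta\in B(\eta)+pB^+(\eta)$. The bimodule $B^+(\eta)$ contains $B(\eta)$ and is stable under each map $\zeta\mapsto\zeta_\tau$. Hence $\prec$ is transitive.

Let $W=U/U'$ be one of the given sections, written additively, and let $[w]\in U$ denote a lift of $w\in W$. Let $\eta$ be $U'$-invariant; by normality, left and right invariance agree. Let $\tau_0\ne\tau_1$ be elements of $C/C'\subset\mathrm{GL}(W)$.

Choose $w_0$ with $w_1=(\tau_1-\tau_0)w_0\ne0$, and choose $b\in\operatorname{End}(W)$ with $bw_1=-w_0$. Then $1+(\tau_1-\tau_0)b$ is singular. Put
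$$\zeta=\sum_{w\in W}[w-\tau_0bw]\,\eta\,[bw]\in B(\eta).$$
Since $\eta_\tau[w]=[\tau w]\eta_\tau$, we have
$$\zeta_\tau=\sum_{w\in W}\big[(1+(\tau-\tau_0)b)w\big]\,\eta_\tau .$$
This equals $\Sigma_{U/U'}\eta_\tau$ if $1+(\tau-\tau_0)b$ is invertible, and it lies in $pB(\eta_\tau)$ otherwise. So there is a set $S\subset C/C'$, containing $\tau_0$ but not $\tau_1$, such that
$$\sum_{\tau\in S}\Sigma_{U/U'}\eta_\tau\prec\eta.$$
The left side is $U$-invariant, so the operation can be repeated in the next section.

Put $\xi_0=\xi$ and $\xi_k=\Sigma_{U_{ka}/U_1'}\xi\in B(\xi)$ for $1\le k\le a$. Fix $\tau_0$. Starting from $\xi_{k-1}$, use the $k$-th block of $a$ sections to remove the cosets $\tau_1\ne\tau_0$ one at a time. Across gaps and unused sections, just apply the relevant sum $\Sigma$. This gives $(\xi_k)_{\tau_0}\prec\xi_{k-1}$. Since $\tau_0$ was arbitrary,
$$B^+(\xi_k)\subset B(\xi)+pB^+(\xi_{k-1}).$$
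Hence $B^+(\xi_a)\subset B(\xi)+p^aB^+(\xi)$, which lies in $A$ by Lemma 2.2(b). ∎

**Proposition 3.2.** *For all $t,s\geq 1$ there is $\ell=\ell(K,t,s)$ with the following property. Let $L/K$ have tame degree at most $t$. Let $E\subset P$ be elementary abelian and normal in $G$, with $\ell_P(E)\ge\ell$. Then there is a subgroup $C\le G$ with $[P:C\cap P]\ge p^s$ such that*
$$(\Sigma_E\xi)|_C\in A\qquad\text{for all }\xi\in A .$$

*Proof.* Here "bounded" means bounded in terms of $K,t,s$. For $0\le j\le s$ we construct subgroups $E_j\subset E\subset C_j$, with $E_j\trianglelefteq C_j$. Writing $Q_j=C_j\cap P$, they will satisfy:

1. $[G:C_j]$ is bounded and $[P:Q_j]\ge p^j$;
2. $(\Sigma_{E_j}\xi)|_{C_j}\in A$ for all $\xi\in A$;
3. $\ell_j:=\ell_{Q_j}(E/E_j)$ tends to infinity with $\ell_P(E)$, uniformly in $L$ and $E$.

Start with $C_0=G$ and $E_0=1$, and suppose that stage $j$ has been constructed. The field $L^{Q_j}$ has bounded degree, so $[Q_j:\Phi(Q_j)]$ is bounded by local class field theory. Let $a$ be a bound for $[C_j:\Phi(Q_j)]$, and put $c=2^{a+1}a^2$. We may assume that $\ell_j>c$.

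Let $W_i\subset E$ be the preimage of $\mathfrak a_{Q_j}^i(E/E_j)$. It is normal in $C_j$. Consider the $2^aa^2$ sections
$$W_i/W_{i+2},\qquad i=\ell_j-2,\ \ell_j-4,\ \dots,\ \ell_j-c .$$
On each of them $Q_j$ acts nontrivially, while $\Phi(Q_j)$ and $E$ act trivially. There are thus at most $2^a$ possible kernels in $C_j$, and $a^2$ of the sections have a common kernel. Call it $C_{j+1}$, and put $E_{j+1}=W_{\ell_j-c}$.

Property 1 is clear. Property 2 follows from Lemma 3.1, applied to $\Sigma_{U_1'/E_j}\big((\Sigma_{E_j}\xi)|_{C_j}\big)$ and followed by $\Sigma_{E_{j+1}/U_{a^2}}$. Finally, $Q_j/Q_{j+1}$ is a $p$-group of order at most $a$, so $\mathfrak a_{Q_j}^a\subset\mathfrak a_{Q_{j+1}}\mathbb F_p[Q_j]$. This gives $\ell_{j+1}\ge(\ell_j-c)/a$, which is property 3.

Take $C=C_s$ and apply $\Sigma_{E/E_s}$. ∎

Freeness now supplies elements of $A$ whose support cannot be shrunk in this way.

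**Proposition 3.3.** *There is $\ell_0=\ell_0(K,t)$ with the following property. Let $L/K$ be Leopoldt of tame degree at most $t$. If $U'\subset U\subset P$ are normal in $G$ and $U/U'$ is elementary abelian, then $\ell_P(U/U')<\ell_0$.*

*Proof.* Put $q=|\mathcal O_K/\pi|^t$, which bounds the size of the residue field of $L$. Choose $s$ with $p^s\ge8qt$. Put $\ell=\ell(K,t,s)$, $b=8qte_K$ and $\ell_0=b\ell$.

Suppose that $W=U/U'$ has Loewy length at least $\ell_0$. The $b$ sections $\mathfrak a_P^{i\ell}W/\mathfrak a_P^{(i+1)\ell}W$, for $0\le i<b$, each have Loewy length $\ell$. By (D3) and additivity, one of the corresponding field extensions has $\delta\le2e_K/b$. By Lemma 2.1 we may replace $L$ by the top field of that extension. We then have an elementary abelian subgroup $E\subset P$, normal in $G$, with
$$\ell_P(E)=\ell,\qquad\delta_E\le\frac1{4qt}.$$
Let $I=A\rho$ with $A=A(I)$, and take $C$ from Proposition 3.2. Put $Q=C\cap P$ and $r=[P:Q]\ge8qt$. Let $e_0=e(L^P/K)\le t$.

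*An upper bound for $\delta_P-\delta_Q$.* The fractional ideal $J=\Sigma_PI$ of $L^P$ has $v(J)\ge v(I)+\delta_P$. Choose $x\in J$ with $v(x)=v(J)+1-1/e_0$, so that $x\notin\pi J$. Write $x=\eta\rho$ with $\eta\in K[G]$. Then $\eta$ is $P$-invariant, and
$$x=\sum_{g\in G/P}\eta(g)\,g\Sigma_P\rho .$$
Hence some coefficient of $\eta$ lies outside $\pi\mathcal O_K$. After replacing $x$ by a conjugate, we may assume that $v(\eta(1))\le0$.

By (D1) there is $y\in L$ with $\Sigma_Ey=x$ and $v(y)=v(x)-\delta_E$. Put
$$k=\lfloor v(y)-v(I)\rfloor>\delta_P-\frac1{e_0}-\delta_E .$$
Then $y\in\pi^kI$, so freeness gives $y=\xi\rho$ with $\xi\in\pi^kA$. Necessarily $\Sigma_E\xi=\eta$, and therefore $\eta|_C\in\pi^kA$. Lemma 2.2(a) now gives
$$k\le v(\mathfrak D_{L/L^C})<\delta_Q+\frac1{e(L^C/K)}\le\delta_Q+\frac1r .$$
Thus
$$\delta_P-\delta_Q<\frac1{e_0}+\delta_E+\frac1r.\tag{2}$$

*A lower bound.* The ramification group $G_2=\{\sigma\in P:i(\sigma)\ge2\}$ has index at most $q$ in $P$. Since $r>q$, it is not contained in $Q$. So $|G_2\setminus Q|\ge|G_2|/2\ge|P|/(2q)$. By (D2),
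$$\delta_P-\delta_Q=\frac1{e_0|P|}\sum_{\sigma\in P\setminus Q}i(\sigma)\ge\frac1{e_0}\Big(1-\frac1r+\frac1{2q}\Big).\tag{3}$$

Together, (2) and (3) give $\frac1{2qt}<\delta_E+\frac2r\le\frac1{2qt}$, a contradiction. ∎

**Corollary 3.4.** *The Galois group of a Leopoldt extension of finite tame degree is a $p$-adic Lie group.*

*Proof.* The wild inertia group $P$ is open, and it is a finitely generated pro-$p$ group by local class field theory. Let $\gamma_i$ be its lower central series. Its dimension subgroups
$$D_n=\prod_{ip^k\ge n}\gamma_i^{p^k}$$
are open and characteristic, and $D_n/D_{2n}$ is elementary abelian. Lazard's criterion says that $P$ has finite rank, and hence is analytic, if $D_j=D_{j+1}$ for some $j$ [DDMS, Theorems 11.2 and 11.4].

Proposition 3.3, applied to $D_n/D_{2n}$, gives $\gamma_{n+\ell_0}\subset D_{2n}$. Take $n=\ell_0+2$, and choose $j\in\{2\ell_0+2,\,2\ell_0+3\}$ prime to $p$. Then $\gamma_j\subset D_{j+1}$. Since $p\nmid j$, the displayed formula gives $D_j=\gamma_jD_{j+1}=D_{j+1}$. ∎

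## 4. Freeness and the Sen operator

In this section $L_\infty/K$ is Leopoldt with group $G$, and $G_K$ is the absolute Galois group of $K$. Let $V$ be a continuous finite-dimensional $K$-representation of $G$. Put $V_{\mathbb C_p}=V\otimes_K\mathbb C_p$, with the diagonal action of $G_K$ and the norm defined by a $G$-stable lattice in $V$. A subspace of $V_{\mathbb C_p}$ is **$K$-rational** if it is spanned by vectors of $V$. Put $D(V)=(V_{\mathbb C_p})^{G_K}$.

We use the following results of Ax, Tate and Sen; see [Ax], [Sen] and [Fo, §2].

- **(S1)** We have $D(V)\subset V\otimes\widehat{L}_\infty$, and a $K$-basis of $D(V)$ is linearly independent over $\mathbb C_p$.
- **(S2)** The space $H^1_{\rm cont}(G_K,V_{\mathbb C_p})$ is finite-dimensional over $K$.
- **(S3)** Suppose that $G$ is a $p$-adic Lie group with Lie algebra $\mathfrak g$. There is a $G_K$-invariant element $\Theta\in\mathfrak g\otimes_{\mathbb Q_p}\mathbb C_p$ whose kernel on each $V_{\mathbb C_p}$ is $\mathbb C_p\cdot D(V)$. The Lie algebra $\mathfrak i$ of the inertia group is the smallest $\mathbb Q_p$-subspace of $\mathfrak g$ whose $\mathbb C_p$-span contains $\Theta$ [Sen, Theorem 11].

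By (S2), the coboundary map from $V_{\mathbb C_p}$ to the Banach space of continuous cocycles has finite-dimensional cokernel, and hence closed image. The open mapping theorem gives a constant $c_V$ such that
$$\operatorname{dist}(w,D(V))\le c_V\sup_{g\in G_K}|gw-w|\qquad(w\in V_{\mathbb C_p}).\tag{4}$$

**Proposition 4.1.** *The subspace $\mathbb C_p\cdot D(V)$ is $K$-rational.*

*Proof.* Write $L_\infty$ as an increasing union of finite Galois extensions $L_n$. Choose ideals $I_n=A(I_n)\rho_n$, scaled so that $\pi\mathcal O_{L_n}\subset I_n\subset\mathcal O_{L_n}$. Transport the multiplication of the group algebra to $L_n$ by setting
$$(\xi\rho_n)*y=\xi y .$$
This product is $K$-bilinear and associative, with identity $\rho_n$. It satisfies $g(x*y)=(gx)*y$ and $gy=(g\rho_n)*y$. Freeness says that
$$I_n*I_n\subset I_n .$$
Extend $*$ to a map $(V\otimes L_n)\times L_n\to V\otimes L_n$. The maps $w\mapsto w*y$, for $y\in I_n$, are then $G$-equivariant and bounded uniformly in $n$ and $y$.

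Below, "bounded" means bounded independently of $n$. The symbol $\approx$ means that the difference tends to $0$ as $n\to\infty$, uniformly in $y,z\in I_n$ and $g\in G$. Because the norms are ultrametric, such estimates may be summed over any number of terms.

*Step 1: an approximate representation.* Let $\mathbf x$ be a column whose $r$ entries form a $K$-basis of $D(V)$. We may assume that $r>0$. By (S1), choose $\mathbf x_n\in(V\otimes L_n)^r$ converging to $\mathbf x$. For $y\in I_n$,
$$g(\mathbf x_n*y)-\mathbf x_n*y=(g\mathbf x_n-\mathbf x_n)*y\approx0 .$$
Apply (4) with $y$ running through an $\mathcal O_K$-basis $(y_k)$ of $I_n$. We obtain $K$-linear maps $M_n:L_n\to\mathrm{Mat}_r(K)$, bounded on $I_n$, with
$$\mathbf x_n*y\approx M_n(y)\mathbf x .$$
The properties of $*$ give $M_n(\rho_n)\approx1$ and $M_n(y*z)\approx M_n(y)M_n(z)$. In particular, $M_n(gy)\approx M_n(g\rho_n)M_n(y)$.

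*Step 2: a matrix that carries $\mathbf x$ close to $V^r$.* Let $(y_k^\vee)$ be the trace-dual basis. It spans a fractional ideal $I_n^\vee$. Choose $\kappa_n\in K$ with $\pi\mathcal O_{L_n}\subset\kappa_nI_n^\vee\subset\mathcal O_{L_n}$, and put
$$\Omega_n=\sum_kM_n(y_k)\,\kappa_ny_k^\vee\in\mathrm{Mat}_r(L_n).$$
These matrices are bounded and do not depend on the basis used in this formula. Computing with the basis $(gy_k)$ gives
$$\Omega_n\approx M_n(g\rho_n)\,g(\Omega_n).\tag{5}$$
The $K$-linear forms $\lambda_n(x)=\kappa_n^{-1}\operatorname{Tr}_{L_n/K}(\rho_nx)$ map $\kappa_nI_n^\vee$ into $\mathcal O_K$, so they are bounded. They satisfy
$$\lambda_n(\Omega_n)=M_n(\rho_n)\approx1.\tag{6}$$
By (1), we have $\sum_k((\xi\rho_n)*y_k)y_k^\vee=\xi(1)\in K$ for every $\xi$. Therefore
$$\Omega_n\mathbf x\approx\mathbf w_n:=\sum_k(\mathbf x_n*y_k)\,\kappa_ny_k^\vee\in V^r.\tag{7}$$

*Step 3: for large $n$, the matrices $\Omega_n$ have bounded inverses.* Suppose not. Along a subsequence there are then columns $a_n\in L_n^r$ with $|a_n|=1$ and $\Omega_na_n\to0$. Among all such subsequences and columns, choose one for which the number of nonzero coordinates is constant and as small as possible. After rescaling and passing to a further subsequence, a fixed coordinate of $a_n$ equals $1$.

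For any $g_n\in G$, equation (5) gives $\Omega_n(g_na_n-a_n)\to0$. The column $g_na_n-a_n$ has fewer nonzero coordinates than $a_n$. It must tend to $0$, since otherwise normalizing it along a subsequence would contradict minimality. Hence $\sup_g|ga_n-a_n|\to0$.

By (4) for the trivial representation, $a_n\approx a_n'$ for some $a_n'\in K^r$. Now (6) gives
$$a_n'\approx\lambda_n(\Omega_n)a_n'=\lambda_n(\Omega_na_n')\approx0,$$
which contradicts $|a_n|=1$.

*Step 4: conclusion.* The $\mathbf w_n$ are bounded and $K$ is locally compact, so a subsequence converges to some $\mathbf w\in V^r$. Let $V'\subset V$ be the span of its entries. Along this subsequence, (7) and Step 3 give $\mathbf x\approx\Omega_n^{-1}\mathbf w$. So the entries of $\mathbf x$ lie in the closed subspace $V'_{\mathbb C_p}$. They are linearly independent over $\mathbb C_p$, and $\dim V'\le r$. Hence $\mathbb C_p\cdot D(V)=V'_{\mathbb C_p}$. ∎

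## 5. Proofs of Theorems A and B

### Proof of Theorem B(1)

Put $\mathfrak g_K=\mathfrak g\otimes_{\mathbb Q_p}K$. Let $\mathfrak h\subset\mathfrak g_K$ be the smallest $K$-subspace with $\Theta\in\mathfrak h_{\mathbb C_p}$. Since $\Theta$ is $G_K$-invariant, $\mathfrak h$ is stable under $\operatorname{Ad}(G)$, so it is an ideal.

Every finite-dimensional $\mathfrak g_K$-module $V$ integrates to an open subgroup of $G$. By inducing, it embeds in a representation of $G$. Thus (S3) and Proposition 4.1 show that the kernel of $\Theta$ on $V_{\mathbb C_p}$ is $K$-rational. By minimality of $\mathfrak h$, a vector of $V$ killed by $\Theta$ is killed by $\mathfrak h$. We conclude:
$$\text{for every }\mathfrak g_K\text{-module }V,\quad \mathfrak h_{\mathbb C_p}\text{ kills the kernel of }\Theta\text{ on }V_{\mathbb C_p}.\tag{8}$$
Apply (8) to the adjoint module. It gives first $[\mathfrak h,\Theta]=0$, and then $[\mathfrak h,\mathfrak h]=0$.

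For each $\mathbb Q_p$-embedding $\tau:K\to\mathbb C_p$, the subspace $\mathfrak h_\tau=\mathfrak h\otimes_{K,\tau}\mathbb C_p$ is therefore an abelian ideal of $\mathfrak g\otimes\mathbb C_p$. The sum of these ideals is defined over $\mathbb Q_p$ and contains $\Theta$. By (S3),
$$\mathfrak i\otimes\mathbb C_p\subset\sum_\tau\mathfrak h_\tau.\tag{9}$$

Let $X\in\mathfrak h_\tau$ and put $Y=[X,\Theta]$. We show that $Y=0$, by an argument from Chevalley's theory of replicas. Since $Y\in\mathfrak h_\tau\cap\mathfrak h_{\mathbb C_p}$, it commutes with $X$ and with $\Theta$. Fix a faithful $\mathfrak g_K$-module $V$. On $V_{\mathbb C_p}$ we have $\operatorname{tr}Y^k=\operatorname{tr}[X,\Theta Y^{k-1}]=0$ for all $k\geq1$, so $Y$ is nilpotent. Let $\Theta=\Theta_{\rm ss}+\Theta_{\rm nil}$ be the Jordan decomposition on $V_{\mathbb C_p}$.

Apply (8) to $\operatorname{End}(W)$, where $W=V\oplus(V\otimes V)$. It shows that $Y$ commutes with every endomorphism of $W_{\mathbb C_p}$ that commutes with $\Theta$. Hence $Y=q(\Theta)$ on $W_{\mathbb C_p}$ for some polynomial $q$.

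Put $q_\lambda(T)=q(\lambda+T)$. On a generalized eigenspace $V_\lambda$ of $\Theta$ we have $Y=q_\lambda(\Theta_{\rm nil})$, with $q_\lambda(0)=0$. If $\Theta_{\rm nil}=0$, then $Y=0$. Otherwise choose $\mu$ with $\Theta_{\rm nil}\ne0$ on $V_\mu$. Computing $Y$ on $V_\lambda\otimes V_\mu$ gives
$$q_{\lambda+\mu}(T_1+T_2)\equiv q_\lambda(T_1)+q_\mu(T_2)\pmod{T_1^a,\,T_2^b},$$
where $a$ and $b\ge2$ are the nilpotency orders of $\Theta_{\rm nil}$ on $V_\lambda$ and $V_\mu$. Put $c=q_\mu'(0)$. Comparing the coefficients of $T_2^0$ and $T_2^1$ gives $q_{\lambda+\mu}\equiv q_\lambda$ and $q_{\lambda+\mu}'\equiv c$ modulo $T_1^a$. Thus $q_\lambda\equiv cT_1$ for every $\lambda$, and $Y=c\,\Theta_{\rm nil}$.

If $Y\ne0$, it follows that $X$ commutes with $\Theta_{\rm nil}$. Then $Y=[X,\Theta_{\rm ss}]$, and this element commutes with $\Theta_{\rm ss}$. Since $\operatorname{ad}\Theta_{\rm ss}$ is semisimple, $Y=0$ after all.

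By (9), every $X\in\mathfrak i$ now commutes with $\Theta$. The centralizer of $X$ in $\mathfrak g$ is a $\mathbb Q_p$-subspace whose $\mathbb C_p$-span contains $\Theta$, so it contains $\mathfrak i$. Hence $\mathfrak i$ is abelian. ∎

### Proof of Theorem B(2)

By Corollary 3.4, $G$ is a $p$-adic Lie group. Its inertia subgroup is open, so $\mathfrak g=\mathfrak i$ is abelian. Thus $G$ has an open normal subgroup $U\cong\mathbb Z_p^g$. We may assume that $g>0$, so that $\Theta\ne0$.

Let $\mathfrak g_K$ act on $\mathfrak g_K^*\oplus K$ by $X(\lambda,c)=(0,\lambda(X))$. By (8), every $\mathbb C_p$-linear form that vanishes on $\Theta$ vanishes on $\mathfrak h$. So $\dim_K\mathfrak h=1$, and (9) gives $g\le[K:\mathbb Q_p]$.

The finite group $G/U$ acts on the line $\mathfrak h$ by a character with values in the roots of unity of $K$. Let $G'\subset G$ be its kernel, and let $K'$ be the fixed field of $G'$. Then $G'$ acts trivially on every $\mathfrak h_\tau$, hence on $\mathfrak g$, and so it centralizes $U$. A group whose centre has finite index has finite commutator subgroup, by Schur's theorem. Therefore $L_\infty$ is finite over an abelian extension of $K'$. ∎

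### Proof of Theorem A

Suppose that the theorem fails. Then there are Leopoldt extensions $L_i/K$, of tame degree at most $t$, for which the least index of a subgroup as in the theorem tends to infinity.

The field $K$ has only finitely many extensions of each degree in $\overline K$. By a diagonal argument we may assume that there is a Galois extension $L_\infty/K$ such that, for each finite Galois $T/K$,
$$L_i\cap T=L_\infty\cap T\qquad\text{for all large }i.\tag{10}$$
Then $L_\infty/K$ has tame degree at most $t$, and it is Leopoldt by Lemma 2.1. By Theorem B, its Galois group has an open normal subgroup $U\cong\mathbb Z_p^g$ contained in wild inertia, with $g\le[K:\mathbb Q_p]$.

Put $M=L_\infty^U$. For large $i$, (10) shows that $M\subset L_i$ and that $M$ contains the maximal tame subextension of $L_i/K$. So $U_i=\operatorname{Gal}(L_i/M)$ is a normal $p$-subgroup of index $[M:K]$.

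The fixed field of $\Phi(\Phi(U_i))$ has bounded degree, by local class field theory. It therefore lies in a fixed finite Galois extension $T$. By (10), $U_i/\Phi(\Phi(U_i))$ is a quotient of $U$ for large $i$. In particular it is abelian, and $U_i$ is generated by $g$ elements.

Put $\mathbf p=p$ for odd $p$, and $\mathbf p=4$ for $p=2$. If $U_i/U_i^{\mathbf p}$ were nonabelian, it would have a quotient whose commutator subgroup has order $p$. The Frattini subgroup of that quotient is central and elementary abelian. So it would be a nonabelian quotient of $U_i/\Phi(\Phi(U_i))$, which is impossible.

Thus $U_i$ is powerful. Every subgroup of a powerful $p$-group with $g$ generators can be generated by $g$ elements [DDMS, Theorem 2.9]. This contradicts the choice of the $L_i$. ∎

## 6. Scaffolds for every p-group

We recall the definition from [BCE]. Let $L/K$ be totally ramified and Galois of degree $N=p^n$, with lower breaks $b_1\le\dots\le b_n$ prime to $p$. For $0\le s<N$ with base-$p$ digits $s_{(i)}$, put $\mathfrak b(s)=\sum_is_{(n-i)}p^{n-i}b_i$. For $t\in\mathbb Z$, define $0\le\mathfrak a(t)<N$ by $\mathfrak b(\mathfrak a(t))\equiv-t\pmod N$.

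A **Galois scaffold of precision $m$** consists of the following data:

- elements $\lambda_t\in L$ with $v_L(\lambda_t)=t$ and $\lambda_{t+N}/\lambda_t\in K$;
- elements $\Psi_1,\dots,\Psi_n$ of the augmentation ideal of $K[G]$.

They must satisfy the following condition. Modulo elements of valuation at least $t+p^{n-i}b_i+m$, the element $\Psi_i\lambda_t$ is an $\mathcal O_K^\times$-multiple of $\lambda_{t+p^{n-i}b_i}$ if $\mathfrak a(t)_{(n-i)}\ne0$, and it is $0$ otherwise.

We now prove Theorem C. The link between monogenic Hopf algebras and rings of integers is due to Byott [By2] and Bondarko–Dievskii [BD]. We construct such a Hopf algebra for every $G$, and then obtain the scaffold from an action on a disc.

**Step 1: a monogenic Hopf algebra.** Choose a central series $G=G^{(0)}\supset\dots\supset G^{(n)}=1$ with factors of order $p$, and choose $\sigma_i\in G^{(i-1)}\setminus G^{(i)}$. Write
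$$g=\sigma_1^{x_1(g)}\cdots\sigma_n^{x_n(g)},\qquad 0\le x_i(g)<p.$$
Define integers $\nu_1<\dots<\nu_n$ and $\gamma_1<\dots<\gamma_n$ by
$$\nu_1=\lceil m/N\rceil,\quad\gamma_1=N\nu_1,\qquad\nu_i=2\gamma_{i-1},\quad\gamma_i=\gamma_{i-1}+p^{n-i+1}(\nu_i-\nu_{i-1}).$$
Then $\gamma_i\le3p^{n-i+1}\gamma_{i-1}$, so the hypothesis gives $2\gamma_n\le e_K$.

Put $\nu(g)=\nu_i$ for $g\in G^{(i-1)}\setminus G^{(i)}$, and $\nu(1)=\infty$. Then $\gamma_i=\sum_{g\in G}\min(\nu(g),\nu_i)$. Define a function $f:G\to\mathcal O_K$ and a ring of functions $R$ by
$$f=\sum_i\pi^{\nu_i}x_i,\qquad R=\mathcal O_K[f].$$
We have $f(1)=0$ and $v(f(g)-f(h))=\nu(g^{-1}h)$. So $R$ is a local ring with basis $1,f,\dots,f^{N-1}$.

*Claim: for each coset $Z=gG^{(i)}$, with indicator function $1_Z$, we have $\pi^{\gamma_i}1_Z\in R$.*

Put $z=(f-f(g))/\pi^{\nu_i}$. The function $\prod_{h\notin Z}(f-f(h))$ lies in $R$ and vanishes off $Z$. It equals $\pi^{\gamma_i-|Z|\nu_i}u(z)$, where $u\in\mathcal O_K[T]$ has unit constant term. On $Z$ the function $z$ takes values in $\pi\mathcal O_K$, so $u(z)$ is a unit of $\mathcal O_K[z|_Z]$. Its inverse there is $u_1(z)$ for some $u_1\in\mathcal O_K[T]$ of degree less than $|Z|$. Multiplying the product by $\pi^{|Z|\nu_i}u_1(z)\in R$ proves the claim.

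Since $\sigma_i$ is central of order $p$ modulo $G^{(i)}$, we can write
$$x_i(gh)-x_i(g)-x_i(h)=c_i(g,h)+p\,c_i'(g,h).$$
Here $c_i$ and $c_i'$ are integer-valued, $c_i$ factors through $(G/G^{(i-1)})^2$, and $c_1=0$. By the claim, $\pi^{\nu_i}c_i$ and $pc_i'$ lie in $R\otimes R$. Hence the function $(g,h)\mapsto f(gh)$ lies in $R\otimes R$. Since $g^{-1}=g^{N-1}$, the ring $R$ is also stable under the antipode.

So $\mathcal G=\operatorname{Spec}R$ is a connected finite flat group scheme with generic fibre $G$. The dual $H=R^*\subset K[G]$ is a Hopf order. Let $\partial_0=1,\partial_1,\dots,\partial_{N-1}$ be the basis of $H$ dual to the powers of $f$. Then
$$g=\sum_sf(g)^s\partial_s\qquad(g\in G),\tag{11}$$
and the $\partial_s$ with $s\ge1$ lie in the augmentation ideal.

**Step 2: an action on a disc.** Let $\mathcal U$ be the smooth affine group scheme of units $1+\sum_{s\ge1}Y_s\partial_s$ of $H$. By (11), $\mathcal G$ is the closed subgroup of $\mathcal U$ with ideal
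$$\mathfrak j=\Big(Y_2-Y_1^2,\ \dots,\ Y_{N-1}-Y_1^{N-1},\ \prod_g(Y_1-f(g))\Big).$$
It acts freely by right translation. The quotient $\mathcal U/\mathcal G$ is affine, and $\mathcal U\to\mathcal U/\mathcal G$ is a $\mathcal G$-torsor [SGA3, V, 4.1]. The subgroup $\mathcal G$ is the fibre over the image of the identity section, so $\mathfrak j$ is generated by invariant functions.

We can therefore choose invariant functions $Z_2,\dots,Z_{N-1}\in\mathfrak j$ whose linear terms modulo $\pi$ span the same space as $Y_2,\dots,Y_{N-1}$. Since $R$ is local, the action passes to
$$\mathcal O_K[[Y_1,\dots,Y_{N-1}]]/(Z_2,\dots,Z_{N-1})=\mathcal O_K[[X]],\qquad X=Y_1 .$$
The coaction sends $X$ to a series $F\in R[[X]]$. This series has constant term $f$, and it equals $X$ at the identity of $G$. Hence
$$F=X+f+Xf\,\Xi\qquad\text{for some }\Xi\in R[[X]].\tag{12}$$

**Step 3: the extension.** The invariant series $\Pi=\prod_gg(X)$ is congruent to $X^N$ modulo $\pi$. By Weierstrass preparation,
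$$L=\big(\mathcal O_K[[X]]/(\Pi-\pi^m)\big)\otimes K$$
is a $K$-algebra of dimension $N$, with an action of $G$.

Let $x\in\overline K$ be a root of $\Pi-\pi^m$ with $v(x)>0$. If $v(x)\ge\nu_1$, then (12) gives $v(\Pi(x))\ge N\nu_1>m$, which is false. So $v(x)<\nu_1$, and (12) gives $v(x)=m/N$. Since $p\nmid m$, it follows that $L=K(x)$ is a totally ramified field extension of degree $N$.

Again by (12), $v(gx-x)=\nu(g)$. Thus $G$ acts faithfully, and $G=\operatorname{Gal}(L/K)$. Since $p\nmid v_L(x)$, we have $i(g)=v_L(gx/x-1)$. So the lower breaks are $b_i=N\nu_i-m$.

**Step 4: the scaffold.** By (11), $\partial_s(x^j)$ is the coefficient of $f^s$ in $F(x)^j\in\mathcal O_L\otimes R$. The function $f/x$ takes integral values, so $\mathcal O_L[f/x]$ has basis $(f/x)^s$ for $0\le s<N$. By (12), $F(x)^j-(x+f)^j$ lies in $x^{j+1}\mathcal O_L[f/x]$. Therefore
$$\partial_s(x^j)\equiv\binom js x^{j-s}\pmod{x^{j-s+1}\mathcal O_L}\qquad(0\le j,s<N).\tag{13}$$

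For $t=Na+mj$ with $0\le j<N$, put $\lambda_t=\pi^ax^j$. Since $\mathfrak b(s)\equiv-ms\pmod N$, we have $\mathfrak a(t)=j$. Put
$$\Psi_i=\pi^{p^{n-i}\nu_i}\,\partial_{p^{n-i}} .$$
By Lucas's theorem, $\binom j{p^{n-i}}\equiv j_{(n-i)}\pmod p$. Also $v_L(x)=m\le v_L(p)$. So (13) shows that these elements form a scaffold of precision $m$.

Finally, let $m=1$. Then $\mathcal O_L=\mathcal O_K[x]$, and this ring is stable under $H$. By (13), $v_L(\partial_sx^{N-1})=N-1-s$ for every $s$. So $\mathcal O_L=Hx^{N-1}$ is free over $H$, which forces $A(\mathcal O_L)=H$. This proves Theorem C. ∎

## 7. The quadratic exponent is necessary

**Proposition 7.1.** *Suppose that $L/K$ has a Galois scaffold. Let $\sigma,\tau\in G$ be noncommuting elements, and let $Z(\sigma)$ be the centralizer of $\sigma$. Then*
$$i(\tau^{-1}\sigma\tau\sigma^{-1})\ \ge\sum_{c\in Z(\sigma)}i(c^{-1}\tau).$$

*Proof.* For $\theta\in L[G]=\operatorname{End}_K(L)$, put $w(\theta)=\min_{y\ne0}\big(v_L(\theta y)-v_L(y)\big)$.

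By [BCE, §2], the monomials $\Psi^{(s)}=\Psi_n^{s_{(0)}}\cdots\Psi_1^{s_{(n-1)}}$ form a basis of $K[G]$. They satisfy $v_L(\Psi^{(s)}\lambda_t)\ge t+\mathfrak b(s)$, with equality exactly when $s\le\mathfrak a(t)$ digit by digit. It follows that
$$w\Big(\sum_sa_s\Psi^{(s)}\Big)=\min_s\big(v_L(a_s)+\mathfrak b(s)\big)\qquad(a_s\in L).$$
To see that the minimum is attained, take the least minimizing $s$ and evaluate on a $\lambda_t$ with $\mathfrak a(t)=s$. Since $w(\sigma\Psi^{(s)}\sigma^{-1})=w(\Psi^{(s)})$, the $L$-linear map induced by $g\mapsto\sigma g\sigma^{-1}$ does not decrease $w$. The same holds for $\sigma^{-1}$, so this map preserves $w$.

Regard elements of $L[G]$ as functions on $G$, and put $T(g)=g(\pi_L)/\pi_L$. The function $T^j$ is the operator $y\mapsto\pi_L^{-j}\operatorname{Tr}(\pi_L^jy)$. Put $d=N\delta(L/K)$. The basis dual to $(\pi_L^j)_{0\le j<N}$ has valuations $-j-d$, by Euler's formula for the dual basis. Evaluating on it and using (D1), we get
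$$w\Big(\sum_{j<N}a_jT^j\Big)=d+\min_jv_L(a_j).$$
Hence $\mathcal O_L[T]=\{w\ge d\}$ is stable under conjugation of the argument.

The function $g\mapsto T(\sigma g\sigma^{-1})-T(g)$ is therefore a polynomial in $T$ over $\mathcal O_L$. It vanishes on $Z(\sigma)$, so it is divisible by $\prod_{c\in Z(\sigma)}(T-T(c))$. Evaluate at $\tau$ and use $v_L(T(g)-T(h))=i(h^{-1}g)$. ∎

*Proof of Theorem D.* Let $W=\mathbb F_p^{2k}\rtimes\langle\sigma\rangle$, where $\sigma\in\mathrm{GL}_{2k}(\mathbb F_p)$ is a single unipotent Jordan block. Put $G=W\times W$. Its order is $p^n$ with $n=4k+O(\log k)$.

Let $\tau_j=(\sigma-1)^j\tau_0$, for $0\le j<2k$, be a Jordan basis in the first factor, and let $\tau_j'$ be its copy in the second. In a totally ramified $G$-extension, the sequences $i(\tau_j)$ and $i(\tau_j')$ are strictly increasing. By symmetry we may assume that $i(\tau_k)\le i(\tau_k')$.

The $p^k$ elements $c$ of $\langle\tau_k',\dots,\tau_{2k-1}'\rangle$ centralize the first factor, and they satisfy $i(c^{-1}\tau_j)=i(\tau_j)$ for $j<k$. If there is a scaffold, Proposition 7.1 gives $i(\tau_{j+1})\ge p^k\,i(\tau_j)$ for $j<k$. Hence $i(\tau_k)\ge p^{k^2}$.

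An automorphism of order $p$ has $i\le v_L(p)/(p-1)\le p^ne_K$. Therefore
$$\log_pe_K\ge k^2-n=\big(\tfrac1{16}-o(1)\big)n^2. \qquad ∎$$
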